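\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Overspinning a charged black hole by quantum tunneling
with backreaction included}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the tunneling of a massless scalar particle into an extreme
or nearly extreme Reissner-Nordstr\"om black hole of $\mathcal N=2$
supergravity, including the quantum backreaction of the throat. The
absorption probability is found in closed form for every angular
momentum $l$, at leading order in the inverse charge $1/Q$. For
$l\geq1$, final masses can be reached down to
$M^2(M^2-Q^2)=(l-1/2)^2$, below the Kerr-Newman value $l(l+1)$, and no
further. Overspinning is more probable than on a fixed background by a
factor of order $Q^4$, and it occurs even for extreme holes.
\end{abstract}

\maketitle

The {\em weak cosmic censorship conjecture} (WCCC) states that
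gravitational collapse hides its singularities from distant
observers~\cite{penrose}. Its usual test is to ask whether a black hole
can be given more charge or spin than a classical horizon can carry. We
show that a single tunneling particle can do this in a theory where its
backreaction is calculable.

A stationary black hole of Einstein-Maxwell theory with mass $M$, charge
$Q$ and angular momentum $J$ obeys
\begin{equation}
\varepsilon\equiv M^2(M^2-Q^2)\geq J^2 . \label{kn}
\end{equation}
(We set $c=G=\hbar=1$.) Wald showed that test particles cannot take an
extreme hole out of this range~\cite{wald}. Sorce and Wald extended the
result to nearly extreme holes, including second-order backreaction, for
matter obeying the null energy condition~\cite{sorce}.

Quantum particles may behave differently. Matsas and da
Silva~\cite{ms} found that a soft scalar particle with
$l(l+1)>\varepsilon$ has a nonzero probability of tunneling into a
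nearly extreme static hole, which then violates Eq.~(\ref{kn}). Their
background was fixed. Hod argued that backreaction prevents the
process~\cite{hod}; Ref.~\cite{fool} disputed this and left the decision
to quantum gravity. It has since become possible to quantize the throat
of a nearly extreme hole~\cite{it} and to compute its emission and
absorption~\cite{brown}. In this way Emparan and Trezzi~\cite{et} found
that, without supersymmetry, absorption stops exactly where
Eq.~(\ref{kn}) would fail with $J^2=l(l+1)$. (See Ref.~\cite{tw} for
charged shells.) In supergravity the spectrum of the throat is
different~\cite{hitz}. Lin, Iliesiu and Usatyuk~\cite{liu} computed its
correlators for operators of spin $0$ and $1/2$, and the absorption of
the scalar $s$ wave, which carries no angular momentum. To our knowledge
the absorption of higher partial waves has not been calculated.

In this {\it Letter} we calculate it for all $l$, and find that
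overspinning survives backreaction. We take three things from earlier
work: the spectrum of the throat~\cite{hitz}, the super-Liouville
representation of its correlators~\cite{liu,lin}, and its golden-rule
coupling to exterior waves~\cite{brown,et,liu}. States violating
Eq.~(\ref{kn}) are implicit in that spectrum, and in the fermionic hair
of Aichelburg and Embacher~\cite{ae}. What is new is a formula for the
transitions between all the multiplets, in every partial wave, and a
process in which the hair takes up half a unit of the incident spin.
This process has no fixed-background counterpart, and it dominates.

We consider ungauged $\mathcal N=2$ supergravity with one
hypermultiplet. This contains four neutral, massless, minimally coupled
scalars like that of Ref.~\cite{ms}, and their spin-$1/2$ partners, the
hyperinos. Let $x$ and $y$ be the values of
$\varepsilon\simeq2Q^3(M-Q)$ before and after a particle of frequency
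$\omega$ is absorbed, so that
\begin{equation}
\delta\equiv y-x=2Q^3\omega .
\end{equation}
We work at leading order for $Q\to\infty$ with $x$, $y$ and $l$ fixed,
and keep the exact dependence on all three. Backreaction is then an
effect of order one.

The supercharges form two spin doublets $S_\alpha$, $\Sigma_\alpha$ and
their adjoints. On a system of energy $E$, momentum $\mathbf P$ and
charge $Z$, the nonzero anticommutators are, in a convenient
normalization,
\begin{align}
\{S_\alpha,S_\beta^\dagger\}&=2Q^3(E-Z)\delta_{\alpha\beta},\nonumber\\
\{\Sigma_\alpha,\Sigma_\beta^\dagger\}&=2Q^3(E+Z)\delta_{\alpha\beta},
\nonumber\\
\{\Sigma_\alpha,S_\beta^\dagger\}
 &=2Q^3(\boldsymbol\sigma\cdot\mathbf P)_{\alpha\beta}. \label{alg}
\end{align}
On a hole at rest, $S_\alpha=\sqrt\varepsilon\,d_\alpha^\dagger$ and
$\Sigma_\alpha\simeq2Q^2\eta_\alpha^\dagger$, where $d$ and $\eta$ are
fermionic oscillators. Each doublet of oscillators generates a Fock
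space $F$ with two spinless states, the empty one $|-\rangle$ and the
full one $|+\rangle$, and a spin doublet $|\alpha\rangle$. The Fock
space of $\eta$ is the hair, which lies outside the throat. We treat it
as a spectator at first.

The throat has $e^{S_0}$ spinless extreme states, with $\varepsilon=0$.
Its other states form multiplets $F\otimes V_s$, where $V_s$ is the
representation of spin $s=0,\frac12,1,\dots$ Their energies, and their
number per unit $\varepsilon$, are~\cite{hitz,liu}
\begin{equation}
\varepsilon=k^2+(s+\tfrac12)^2,\quad
\rho=e^{S_0}\frac{(2s+1)\sinh2\pi k}{2\pi^2\varepsilon^2},
\label{spec}
\end{equation}
with $k>0$. We write $(k,s,\rho)$ for the initial multiplet and
$(k',s',\rho')$ for the final one.

On the incident particle $S_\alpha=\sqrt\delta\,p_\alpha^\dagger$. Its
states form two identical towers of multiplets $F\otimes V_\lambda$,
$\lambda=0,1,\dots$, where $V_\lambda$ is spanned by spherical harmonics
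of the direction $\hat{\mathbf q}$ of its momentum. The states
$|\pm\rangle\otimes V_\lambda$ are scalars, and a quantum of one real
field acts as an equal mixture of the two signs. The other states are
hyperinos. We define
\[
h=\lambda+\tfrac12,\qquad n=2\lambda+1 .
\]
The multiplet $\lambda$ couples linearly to a short multiplet of throat
operators~\cite{liu}. The primary operator has dimension and spin $h$,
and the scalars couple to its first descendants, of dimension
$\lambda+1$ and spin $\lambda$. Let $T$ be the resulting map from throat
plus particle to throat. The probability of absorbing in a state $\xi$
is
\begin{equation}
\mathcal P=N_\lambda\sum_{s'}\rho'\,\overline{\|T\xi\|^2}.
\label{golden}
\end{equation}
The bar is an average over multiplets of the same spin and nearby
energy. The factor $N_\lambda(\omega)$ describes propagation outside the
throat and will be fixed by matching.

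Supersymmetry determines much of $T$. For $x>0$, introduce oscillators
$f$ and $e$ by
\begin{equation}
d^\dagger=\mu f^\dagger+\nu e^\dagger,\qquad
p^\dagger=\nu f^\dagger-\mu e^\dagger, \label{rot}
\end{equation}
with $\mu^2=x/y$ and $\nu^2=\delta/y$. The total supercharge is
$\sqrt y f^\dagger$. Since $T$ intertwines it and its adjoint with those
of the final hole, $T$ is the identity on the Fock space of $f$ times a
rotationally invariant map
\[
t:F_e\otimes V_s\otimes V_\lambda\to V_{s'} .
\]
We need only $W=\rho'\,\overline{t^\dagger t}$ on the subspace of total
spin $s'$. The spinless (even) states of $F_e$ contribute when $s'-s$ is
an integer, and the doublet (odd) states contribute otherwise. Let
$t_\pm$, $t_\alpha$ be the corresponding components of $t$, and let
$T_\pm$ denote the absorption of the scalar $|\pm\rangle$. Then
Eq.~(\ref{rot}) gives
\begin{align}
&\langle-|T_-|-\rangle=t_-,\qquad
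 \langle+|T_-|+\rangle=\mu^2t_-,\nonumber\\
&\langle-|T_-|\alpha\rangle=\langle+|T_+|\alpha\rangle=\nu t_\alpha .
\label{comp}
\end{align}

To compute $W$ we use the super-Liouville mechanics of
Refs.~\cite{liu,lin}, which extends that of Ref.~\cite{lmrs}. Its
variables are a length $\chi$, a matrix $g\in SU(2)$ and two doublets of
fermionic oscillators $a$, $b$, with vacuum $\Omega$. Put
$z=e^{-\chi/2}$, $D=\partial_\chi$ and $Y=zg$. Up to phase conventions,
the left supercharges are
\begin{equation}
S_\alpha=\mathcal E_\alpha{}^\beta a_\beta^\dagger
 +a_\alpha^\dagger(\tfrac12-a^\dagger\!\cdot a)
 +(Yb^\dagger)_\alpha , \label{S}
\end{equation}
where the vector fields $\mathcal E$ act on the rows of $Y$ by
$\mathcal E_\alpha{}^\beta Y_\gamma=\delta_\gamma^\beta Y_\alpha
-\delta_\alpha^\beta Y_\gamma$. The right supercharges $S'_\alpha$
follow from $a\leftrightarrow b$, $Y\to Y^\dagger$. Both sets give the
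Hamiltonian
\begin{equation}
\varepsilon=-D^2+z^2+\mathbf L^2+\tfrac14
 -\bigl[(Yb^\dagger)\cdot a+{\rm H.c.}\bigr], \label{H}
\end{equation}
where $\mathbf L^2$ is the Casimir operator on $SU(2)$.

A state of this model represents an operator $A$ on the multiplets of
the throat, with the Hilbert-Schmidt norm, and $S$, $S'$ act by left and
right multiplication. A pair of matter insertions acts as
$A\mapsto O_1AO_2^\dagger$. Its matrix element between states normalized
to a delta function of $\varepsilon$ is therefore $\sqrt{\rho\rho'}$
times the averaged product of the matrix elements of $O_1$ and
$O_2^\dagger$. For a primary of dimension $\Delta$ and spin $j$ the pair
is represented by $z^{2\Delta}\mathcal D^j(g)$, with $\mathcal D^j$ the
Wigner matrix~\cite{liu,lin}.

Contracted with commuting spinors $u$ and $v$, our pair of primaries is
thus $G=(uYv)^n$. Equation~(\ref{S}) gives
$[S_\alpha^\dagger,G]=u^\alpha(a\cdot\partial_u)G$. We anticommute this
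with $S'$ or with $S'^\dagger$, remove the overall spinors and divide by
$n$. The results are the scalar pairs
\begin{align}
G_1&=z^2(uYv)^{n-1}
 -\tfrac1n(b^\dagger\!\cdot\partial_v)(a\cdot\partial_u)G,\nonumber\\
G_2&=\tfrac1n(\tilde b\cdot\partial_v)(a\cdot\partial_u)G,
\label{G12}
\end{align}
where a tilde denotes contraction with $\epsilon_{\alpha\beta}$. They
represent $A\mapsto T_-AT_-^\dagger$ and $A\mapsto T_-AT_+^\dagger$, and
they set the normalization of $T$. The sign of $G_2$ depends on ordering
conventions and is fixed by $W\geq0$.

The states proportional to $\Omega$ are annihilated by $S^\dagger$ and
$S'^\dagger$. They represent $|-\rangle\langle+|$ times matrices on
$V_s$. The last term of Eq.~(\ref{H}) vanishes on them, so the
normalized eigenfunctions are
$\sqrt{2s+1}\,\psi_k\mathcal D^s(g)\Omega$, with
\[
\psi_k=\pi^{-1}\sqrt{2\sinh2\pi k}\;K_{2ik}(2z).
\]
For a radial operator $\mathcal O$ define
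\[
\langle\mathcal O\rangle=
\Bigl(\frac{\sinh2\pi k'}{\sinh2\pi k}\Bigr)^{1/2}
\int d\chi\,\psi_{k'}\mathcal O\psi_k .
\]
The Mellin transform of two Bessel functions gives
\begin{equation}
w_\Delta\equiv\langle z^{2\Delta}\rangle=
\frac{\sinh2\pi k'}{2\pi^2\Gamma(2\Delta)}
\prod_{\pm,\pm}\Gamma(\Delta\pm ik\pm ik'). \label{w}
\end{equation}
With $X=h^2+k'^2-k^2$ we also have
\begin{align}
&\langle z^n(D^2-z^2)\rangle=-k^2w_h,\qquad
 \langle z^nD\rangle=Xw_h/n,\nonumber\\
&n(n+1)\,w_{h+1}=(X^2+n^2k^2)\,w_h . \label{rad}
\end{align}
The first relation is Bessel's equation, and the last follows from
Eq.~(\ref{w}). For the second, integrate $D(\psi_{k'}\psi_k)$ and
$D(\psi_{k'}D\psi_k-\psi_kD\psi_{k'})=(k'^2-k^2)\psi_{k'}\psi_k$ by
parts against $z^n=e^{-h\chi}$.

Suppose that a pair of insertions produces the wave function
$\sqrt{2s+1}\,(\mathcal O\psi_k)\mathcal D(g)\Omega$, with $\mathcal D$
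a tensor product of Wigner matrices. The overlap with a final state
selects the spin-$s'$ part of $\mathcal D$ and brings a factor
$\sqrt{(2s+1)/(2s'+1)}$. We multiply by $\sqrt{\rho'/\rho}$ and use
Eq.~(\ref{spec}). It follows that $\rho'$ times the averaged product of
amplitudes equals $\mu^2\langle\mathcal O\rangle$ on that part.

Apply this rule to $G_1$ acting on $|-\rangle\langle+|$. Only the first
term of $G_1$ survives, so $\mathcal O=z^{n+1}$. By Eq.~(\ref{comp}) the
product of amplitudes gives $\mu^2W$. Hence
\begin{equation}
W_{\rm even}=w_{\lambda+1}. \label{even}
\end{equation}
This holds for $t_+$ as well as $t_-$, with no cross term, because the
$SU(2)$ R symmetry of the theory rotates $|\pm\rangle$ as a doublet.

For the odd part we apply $G_2$ to $|\alpha\rangle\langle\beta|$, which
is obtained from $|-\rangle\langle+|$ by $x^{-1}S_\alpha\tilde
S'^\beta$. Only the $a^\dagger b^\dagger$ component matters. Let
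$\Lambda$ be the operator on $V_{1/2}\otimes V_s$ equal to
$\pm(s+\frac12)$ on total spin $s\pm\frac12$. On
$\psi_k\mathcal D^s\Omega$ the first two terms of Eq.~(\ref{S}) create a
fermion and multiply by $D+\Lambda$. The same holds for $S'$, on the
right indices. The product of the last terms of $S$ and $\tilde S'$ is
\begin{equation}
-z^2\bigl(a_\alpha^\dagger\tilde b^{\dagger\beta}
 -g_\alpha{}^\beta\,\Xi\bigr),\quad
\Xi=a_\gamma^\dagger(g^{-1})_{\gamma'}{}^\gamma\,
 \tilde b^{\dagger\gamma'} .
\end{equation}
Let $\Pi$ project $V_{1/2}\otimes V_\lambda$ on spin $h$.
Differentiating $G$, we find that $G_2$ turns
$a^\dagger\tilde b^\dagger$ into
$nz^n\,\Pi(g\otimes\mathcal D^\lambda)\Pi$, and $\Xi$ into
$(n+1)z^n\mathcal D^\lambda$. The rule above and Eq.~(\ref{comp}) now
give
\[
\nu^2W=\frac{\mu^2}{x}\bigl\langle z^n\bigl[
n(D+\Lambda)\Pi(D+\Lambda)-nz^2\Pi+(n+1)z^2\bigr]\bigr\rangle .
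\]
With Eq.~(\ref{rad}) this becomes a sum of two positive operators,
\begin{align}
W_{\rm odd}=\frac{w_h}{n\delta}\bigl[&(X+n\Lambda)\,\Pi\,(X+n\Lambda)
\nonumber\\
&+(X^2+n^2k^2)(1-\Pi)\bigr]. \label{odd}
\end{align}
{\it Equations (\ref{even}) and (\ref{odd}) determine the absorption of
every scalar and hyperino partial wave by a nonextreme throat of any
spin.}

An extreme throat is annihilated by $S$ and $S^\dagger$. Then $f=p$,
$s'=\lambda$, and all members of the incident multiplet are absorbed
with one strength $W$. The normalized zero mode of Eq.~(\ref{H}), which
represents $e^{-S_0/2}$ times the projector on extreme states, is
\[
2z^2\bigl[K_0(2z)\,\Xi
 +K_1(2z)(a_1^\dagger a_2^\dagger+b_1^\dagger b_2^\dagger)\bigr]\Omega .
\]
The operator $G_2$ maps it to
$2(n+1)z^{n+2}K_0(2z)\mathcal D^\lambda\Omega$. Taking the overlap with
the final state and multiplying by $(\rho'e^{-S_0})^{1/2}$, we get
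\begin{equation}
W=\frac{n+1}{y}\,w_{h+1}\big|_{k=0}=w_{\lambda+1}\big|_{k=i/2}.
\label{bps}
\end{equation}

\begin{table*}[t]
\caption{Strengths $\rho'\,\overline{\|T\xi\|^2}$ for a spinless throat.
Here $n=2\lambda+1$, $R$ is given by Eq.~(\ref{R}), and $w_\Delta$ by
Eq.~(\ref{w}) with $k^2=x-(s+\frac12)^2$ and $k'^2=y-(s'+\frac12)^2$. An
entry is zero unless $k'^2>0$. The rows with $s=0$ also hold for an
extreme hole, $x=0$.\label{tab}}
\renewcommand{\arraystretch}{2.2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $s'=\lambda-\frac12$ & $s'=\lambda$ & $s'=\lambda+\frac12$
 & $s'=\lambda+1$\\ \hline
scalar, $s=0$
 & $\dfrac{(n^2-1)x}{2ny^2}\,w_{\lambda+3/2}$
 & $\Bigl(1-\dfrac{x\delta}{y^2}\Bigr)w_{\lambda+1}$
 & $\dfrac{(n+1)x\delta^2}{2n^2y^2}\,w_{\lambda+1/2}$ & $0$\\
scalar, $s=\frac12$
 & $\dfrac{(n-1)x}{2ny}\,w_{\lambda+1}$
 & $\dfrac{\delta(\delta-2\lambda)+\lambda nx}{ny}\,w_{\lambda+1/2}$
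 & $\dfrac{(n+1)x}{2ny}\,w_{\lambda+1}$ & $0$\\
hyperino of spin $h$, $s=0$ & $0$
 & $\dfrac{\delta}{y}\,w_{\lambda+1}$
 & $\dfrac{x\delta}{ny}\,w_{\lambda+1/2}$ & $0$\\
hyperino of spin $h$, $s=\frac12$ & $0$
 & $\dfrac{R\,\delta}{2n^2(n+1)y^2}\,w_{\lambda+1/2}$
 & $\dfrac{x\delta}{y^2}\,w_{\lambda+1}$
 & $\dfrac{(n+2)x^2\delta}{2n(n+1)y^2}\,w_{\lambda+1/2}$
\end{tabular}
\end{ruledtabular}
\end{table*}

We now specialize to a nonrotating hole, with spinless throat and
spinless hair. If the throat is not extreme, it is either a state
$|\pm\rangle$ with $s=0$, or the singlet
$(d_1^\dagger|{\downarrow}\rangle-d_2^\dagger|{\uparrow}\rangle)/\sqrt2$
with $s=\frac12$. By the R symmetry we may take $|-\rangle$ in the first
case. Table~\ref{tab} collects the strengths, which are derived as
follows.

For an incident scalar and $s=0$, the initial state is either empty or
is created by
\[
p_1^\dagger p_2^\dagger=\nu^2f_1^\dagger f_2^\dagger
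+\mu^2e_1^\dagger e_2^\dagger
-\mu\nu(f_1^\dagger e_2^\dagger-f_2^\dagger e_1^\dagger).
\]
On average the even part has weight $1-\mu^2\nu^2$, with $s'=\lambda$.
The odd parts, with $s'=\lambda\pm\frac12$, have weights
$\mu^2\nu^2(2s'+1)/2n$. For the upper sign $\Pi=1$ and
$X+n\Lambda=\delta$, and for the lower sign $\Pi=0$. This gives the first
row. For $s=\frac12$ the even parts, with $s'=\lambda\pm\frac12$, have
weights $\mu^2(2s'+1)/2n$. The odd part has weight $\nu^2$, with
$s'=\lambda$, $\Lambda=-1$ and $X=\delta+1$, and the mean of $\Pi$ is
$(n+1)/2n$. This gives the second row.

We shall also need the hyperino of spin $h$, for which we may take
$p_1^\dagger|-\rangle\otimes|\lambda,\lambda\rangle$. For $s=0$,
Eq.~(\ref{rot}) gives an even part of weight $\nu^2$, with $s'=\lambda$,
and an odd part of weight $\mu^2$, with $s'=h$. This is the third row.
For $s=\frac12$ the initial state is $|\lambda,\lambda\rangle/\sqrt2$
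times
\begin{align*}
&f_1^\dagger\bigl(\nu^2e_2^\dagger|{\uparrow}\rangle
 -e_1^\dagger|{\downarrow}\rangle\bigr)
 +\mu^2f_2^\dagger e_1^\dagger|{\uparrow}\rangle\\
&\qquad+\mu\nu(f_1^\dagger f_2^\dagger-e_1^\dagger e_2^\dagger)
 |{\uparrow}\rangle .
\end{align*}
Its even part has weight $\mu^2\nu^2$ and $s'=h$. Its odd part with
$s'=\lambda+1$ has weight $\mu^4(n+2)/(2n+2)$, and there $\Pi=1$ and
$X+n\Lambda=\delta$. Only the first term contains $s'=\lambda$, where
$X=\delta+1$. In the basis with $\Lambda={\rm diag}(-1,1)$ this
component is
\[
-\tfrac12\bigl(1+\nu^2,\ \mu^2\sqrt{\lambda/(\lambda+1)}\bigr),
\]
and $\Pi$ projects on $(\sqrt{\lambda+1},\sqrt\lambda)/\sqrt n$.
Equation~(\ref{odd}) then completes the fourth row, with
\begin{align}
R={}&(ny+\delta+1-n^2)^2\nonumber\\
 &+(n^2-1)\bigl[(\delta+1)^2+n^2(x-1)\bigr]. \label{R}
\end{align}
Let $A_\lambda$ be the sum of the relevant scalar row, and $B_\lambda$
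that of the hyperino row. As a check, all four sums approach
$\delta^n/n!$ at large $\delta$, as required for the short-time response
to be independent of the state.

We fix $N_\lambda$ in the semiclassical limit, as in
Refs.~\cite{brown,et}. This is $k\to\infty$ at fixed $\omega/\kappa$,
where $\kappa=k/Q^3$ is the surface gravity. Both scalar rows then give
\[
A_\lambda\simeq w_{\lambda+1}\simeq
\frac{\delta\,\prod_{r=1}^\lambda(\delta^2+4r^2k^2)}
{n!\,(1-e^{-2\pi\omega/\kappa})}.
\]
Absorption minus stimulated emission is
$(1-e^{-2\pi\omega/\kappa})N_\lambda A_\lambda$. It must equal the
classical transmission coefficient~\cite{page,et}
\[
\frac{2^{n+1}(\lambda!)^6\,r_+^2(r_+-r_-)^{2\lambda}\omega^{n+1}}
{[(2\lambda)!\,n!]^2}
\prod_{r=1}^\lambda\Bigl(1+\frac{\omega^2}{r^2\kappa^2}\Bigr),
\]
whose limit for $\omega\ll\kappa$ is the result of Ref.~\cite{ms}. The
horizon radii obey $r_+\simeq Q$ and $r_+-r_-\simeq2k/Q$, so
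\begin{equation}
N_\lambda=\frac{(\lambda!)^4}{[(2\lambda)!]^2(2\lambda+1)!}
\Bigl(\frac{2\omega}{Q}\Bigr)^{2\lambda+1}. \label{N}
\end{equation}
Since $2\omega/Q=\delta/Q^4$, each unit of $\lambda$ costs a factor
$Q^{-8}$.

This steep cost makes the hair important. Its effect follows from the
Ward identity~\cite{gp} for $\Sigma$. On a massless particle,
Eq.~(\ref{alg}) shows that
$\Sigma-(\boldsymbol\sigma\cdot\hat{\mathbf q})S$ anticommutes with its
adjoint, and hence vanishes. In the center-of-mass frame, conservation
of $\Sigma$ therefore requires the full absorption amplitude
$\mathcal T$ to obey
\begin{equation}
\eta_\alpha^\dagger\mathcal T=\mathcal T\Bigl[\eta_\alpha^\dagger
+\sqrt{\omega/2Q}\,
(\boldsymbol\sigma\cdot\hat{\mathbf q}\;p^\dagger)_\alpha\Bigr].
\label{ward}
\end{equation}
The recoil and the change of mass of the hole give relative corrections
of order $\omega/Q$.

Let the incident scalar be $|-\rangle\otimes|l,m\rangle$, with
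$l\geq1$. If the hair is in $|-\rangle$, the identity for
$\Sigma^\dagger$ shows that it stays there. If the hair is in
$|+\rangle$, the first term on the right of Eq.~(\ref{ward}) vanishes.
Projecting on final hair $|+\rangle$, we obtain the two amplitudes for
ending with hair of spin $\frac12$. They equal $\sqrt{\omega/2Q}$ times
the amplitudes for absorbing the hyperinos
$\boldsymbol\sigma\cdot\hat{\mathbf q}\,|\alpha\rangle\otimes|l,m\rangle$
with the hair unchanged. For the scalar $|+\rangle$ the two hair states
exchange roles, so a real scalar brings a factor $\frac12$.

The operator $\boldsymbol\sigma\cdot\hat{\mathbf q}$ is unitary,
preserves total spin and reverses orbital parity. It sends the part of
$|\alpha\rangle\otimes|l,m\rangle$ with spin $l-\frac12$ to the
multiplet $\lambda=l-1$, where it is the hyperino of spin $h$. Summed
over $\alpha$, this part has weight $2l/(2l+1)$. The rest goes to
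$\lambda=l+1$ and is negligible. We arrive at
\begin{align}
\mathcal P_0&=N_l\,A_l, \label{P0}\\
\mathcal P_{1/2}&=\frac{l}{2l+1}\,\frac{\omega}{2Q}\,N_{l-1}\,B_{l-1}.
\label{P1}
\end{align}
{\it These are the probabilities, with backreaction included, that the
scalar tunnels into the hole and leaves the hair with spin $0$ and
$\frac12$, respectively.} In both cases the final hole has total spin
$l$. The first is of order $Q^{-8l-4}$, like the fixed-background
result. The second is of order $Q^{-8l}$.

Power counting confirms that other couplings do not change these leading
terms. A coupling of the $l$ wave to a throat operator of dimension
$\Delta$ gives a probability of order $Q^{-4l-4\Delta}$, times $Q^{-2}$
for each additional bulk field or factor of $\eta$. For matter operators
of spin $j$, $\Delta-j$ is a nonnegative integer. For those odd in the
hypermultiplet it can vanish only at half-integer $j$. Thus
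$\Delta\geq l+1$ for $\mathcal P_0$ and $\Delta\geq l-\frac12$ for
$\mathcal P_{1/2}$, and the couplings we kept attain these values. Among
products with the conserved charges of the throat, factors of
$\mathbf J$ cannot change its spin. The one remaining candidate of the
order of $\mathcal P_0$ is a supercharge times the primary of spin
$l-\frac12$. Supersymmetry pairs it with $\mathbf J$ times the scalar
operator of spin $l-1$. That term would mix the waves $l$ and $l-1$ on a
Kerr-Newman background, which reflection symmetry forbids.

We can now return to Eq.~(\ref{kn}). The cosmic-censorship function of
Ref.~\cite{ms}, $\mathcal C=M^2(M^2-Q^2)-J^2$, has the final value
$\mathcal C=y-l(l+1)$. The oscillators $d$ and $\eta$ carry at most half
a unit of spin each, so a hole of spin $l$ has $s'\geq l-1$. By
Eq.~(\ref{spec}) absorption then requires $y>(l-\frac12)^2$. Conversely,
for such $y$ and any $\omega>0$ the entry $s'=\lambda=l-1$ of $B_{l-1}$
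is strictly positive. Indeed $w_\Delta>0$ there, including at $k=i/2$,
and $R>0$ because $x>1$ when $s=\frac12$. Hence {\it a nonrotating hole
is overspun with nonzero probability by absorbing one scalar particle if
and only if $l\geq1$ and}
\begin{equation}
(l-\tfrac12)^2<x+2Q^3\omega<l(l+1). \label{window}
\end{equation}
Table~\ref{tab} also shows that $\mathcal P_0>0$ for $y>l^2$, so in the
upper part of this window the hole can be overspun without changing its
hair.

Some positive frequency satisfies Eq.~(\ref{window}) exactly when
$l(l+1)>x$. The criterion of Matsas and da Silva is therefore necessary
and sufficient in this theory. Backreaction limits the size of the
violation to
\begin{equation}
\mathcal C>\tfrac14-2l ,
\end{equation}
and this limit is approached arbitrarily closely whenever
$x\leq(l-\frac12)^2$. For $y<l^2$, Eq.~(\ref{kn}) fails even if $J^2$ is
read as $l^2$. The simplest example is a dipole particle incident on an
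extreme hole, for which the formula of Ref.~\cite{ms} gives zero. Here
Eq.~(\ref{bps}) yields $B_0=y\tanh\pi k'$, so that
\begin{equation}
\mathcal P_{1/2}=\tfrac23\,Q\,\omega^3
\tanh\Bigl(\pi\sqrt{2Q^3\omega-\tfrac14}\Bigr),
\end{equation}
and the hole is overspun for $\frac18<Q^3\omega<1$. An overspun hole
decays mainly by emitting quanta with $\lambda=0$~\cite{liu}, at a rate
of order $N_0\,\omega\sim Q^{-7}$. This is far below the width of the
window, $\sim Q^{-3}$, so its mass is sharp enough for the violation to
be meaningful.

In summary, the tunneling process that backreaction closes in
Einstein-Maxwell theory~\cite{et} remains open in supergravity. Its
probability is given by Eqs.~(\ref{P0}) and (\ref{P1}), and its range by
Eq.~(\ref{window}). These are leading terms at large $Q$ for each fixed
$l$. We have not controlled the corrections when $l$ grows with $Q$, as
it does in the numerical examples of Ref.~\cite{ms}. Nor do we claim
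that a singularity is exposed. The final states belong to the spectrum
of the quantum throat and evolve unitarily. A quantum process can thus
break the inequality on which gedanken tests of the WCCC rely, by a
bounded amount, and still leave a quantum black hole.

\begin{thebibliography}{99}
\bibitem{penrose} R. Penrose, Riv. Nuovo Cimento {\bf 1}, 252 (1969).
\bibitem{wald} R. M. Wald, Ann. Phys. (N.Y.) {\bf 82}, 548 (1974).
\bibitem{sorce} J. Sorce and R. M. Wald, Phys. Rev. D {\bf 96}, 104014
(2017).
\bibitem{ms} G. E. A. Matsas and A. R. R. da Silva, Phys. Rev. Lett.
{\bf 99}, 181301 (2007).
\bibitem{hod} S. Hod, Phys. Rev. Lett. {\bf 100}, 121101 (2008).
\bibitem{fool} G. E. A. Matsas, M. Richartz, A. Saa, A. R. R. da Silva,
and D. A. T. Vanzella, arXiv:0905.1077.
\bibitem{it} L. V. Iliesiu and G. J. Turiaci, arXiv:2003.02860.
\bibitem{brown} A. R. Brown, L. V. Iliesiu, G. Penington, and
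M. Usatyuk, arXiv:2411.03447; R. Emparan, arXiv:2501.17470.
\bibitem{et} R. Emparan and S. Trezzi, arXiv:2507.03398.
\bibitem{tw} G. J. Turiaci and C.-H. Wu, arXiv:2609.26875.
\bibitem{hitz} M. Heydeman, L. V. Iliesiu, G. J. Turiaci, and W. Zhao,
arXiv:2011.01953.
\bibitem{liu} G. Lin, L. V. Iliesiu, and M. Usatyuk, arXiv:2504.21077.
See Eqs.~(2.15)--(2.22) for the spectra and Sec.~3 for the
super-Liouville model. Their multiplet label is our $s+\frac12$.
\bibitem{lin} G. Lin, arXiv:2606.30725.
\bibitem{ae} P. C. Aichelburg and F. Embacher, Phys. Rev. D {\bf 34},
3006 (1986).
\bibitem{lmrs} H. W. Lin, J. Maldacena, L. Rozenberg, and J. Shan,
arXiv:2207.00408.
\bibitem{page} D. N. Page, Phys. Rev. D {\bf 13}, 198 (1976).
\bibitem{gp} M. T. Grisaru and H. N. Pendleton, Nucl. Phys. B {\bf 124},
81 (1977).
\end{thebibliography}
\end{document}
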